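\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}

\begin{document}

\title[Flows near an exotic critical point]{Topology of a flow near an isolated critical point: exotic critical points and Thompson's group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the neighbourhoods in which a gradient flow isolates a degenerate critical point. Sadykov and Trunov conjectured that every isolated critical point of a smooth function has a cylindrical neighbourhood that is a ball, and called exotic the points for which this fails. We disprove the conjecture: exotic critical points exist in dimension $n$ if and only if $n\geq 4$. We also show that they cannot always be avoided by changing the function. For every $n\geq 8$ there is an $n$-dimensional cobordism that carries a smooth function with a single critical point, but on which the critical point of every such function is exotic. As a consequence, no real analytic function on this cobordism has a single critical point.
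\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the local topology of a smooth function around an isolated critical point, and with its effect on the number of critical points that a function must have. Smooth always means $C^\infty$, and the critical points may be infinitely degenerate.

The neighbourhoods best suited to an isolated critical point $p$ are the \emph{cylindrical neighbourhoods} of Seifert and Threlfall \cite{SeTh}. One takes a compact neighbourhood of $p$ in its own level set, sweeps it with the gradient flow between two nearby levels, and adds the orbits that converge to $p$. The result isolates $p$, and no orbit enters it twice. When $p$ is nondegenerate it can be taken to be a handle, and so a ball.

Sadykov and Trunov \cite{SaTr} conjectured that \emph{every isolated critical point of a smooth function has a cylindrical neighbourhood that is a ball}. They called a critical point \emph{exotic} if it has none. They proved the conjecture for cone-like points (see \cite{King}), for the reasonable points of Cornea \cite{Cor} and for points that satisfy Rothe's hypothesis (H). The motivation comes from Lusternik--Schnirelmann theory and goes back to Takens \cite{Ta68}. It is shown in \cite{SaTr} that, on a closed manifold of dimension at least $6$, the least number of critical points of a function without exotic ones equals the least number of balls in a Singhof--Takens filling. The conjecture would make the restriction on the function unnecessary. Critical points that are not cone-like have long been known \cite{Ta67}, but this property alone does not make a point exotic. To our knowledge the conjecture has remained open.

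One step of our argument parallels an idea of Barge, S\'anchez-Gabites and Sanjurjo \cite[Theorem~3.1]{BSS}. A flow is parallelizable in the complement of a global non-saddle set $K\subset M$. They deduce that $M/K$ is, up to a circle, the suspension of a section, so that the cohomology of the section is dictated by that of $(M,K)$. In Section~\ref{sec:structure} we use a similar product structure on the complement of a cylindrical neighbourhood. If the neighbourhood is contractible we again obtain the suspension of a section, which may then be forced to be acyclic. Since the section is a compact manifold, this produces a \emph{finitely generated} perfect group, and that is our obstruction. We also go in the opposite direction: from a product structure on the complement of a cellular set $K$ we obtain a smooth function with one critical point on the quotient by $K$.

In Section~\ref{sec:exotic} we settle the conjecture in all dimensions. It holds for $n\leq 3$ (Proposition~\ref{prop:low}) and fails for every $n\geq 4$ (Theorem~\ref{thm:exotic}). These first counterexamples can be erased by changing the function, so they leave open the possibility that an exotic point can always be traded for an ordinary one. Sections~\ref{sec:thompson} and~\ref{sec:nonremovable} rule this out. Using Thompson's group $F$ we construct, for $n\geq 8$, a cobordism on which the least number of critical points is one and is attained only with an exotic point (Theorem~\ref{thm:main}). An interesting consequence is that smooth functions on it can have fewer critical points than real analytic ones (Corollary~\ref{cor:analytic}).

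Several ingredients are borrowed. Collapsing a cell-like set such as Whitehead's continuum \cite{Wh}, and the fact that it becomes cellular in one more dimension \cite{McM}, are classical in decomposition theory. Theorem~\ref{thm:realize} is a variant of the construction of Lyapunov functions in \cite{WY}. The idea of exploiting plus constructions whose kernel has no finitely generated perfect subgroups is due to Daverman and Tinsley \cite{DT}. They used it to obtain continuous functions with wildly embedded levels, and theirs is the closest precedent we know for Section~\ref{sec:nonremovable}. Embedded plus constructions are studied in \cite{GT}.

\section{Background}\label{sec:background}

Manifolds and vector fields are smooth. A \emph{ball} in an $n$-manifold is a smoothly embedded closed $n$-disc, with corners rounded when necessary. Coefficients are integral unless stated otherwise.

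\subsection{Blocks and cobordisms} A \emph{block} is a compact connected $n$-manifold with corners $N$ whose boundary consists of two disjoint compact $(n-1)$-manifolds $N^o$ and $N^i$ and a \emph{side} $\partial N^o\times[-1,1]$ that joins their boundaries. A vector field is \emph{adapted} to $N$ if it points outwards along $N^o$, points inwards along $N^i$, and the side is a union of orbit segments that run from $N^i$ to $N^o$.

A \emph{cobordism} is a block $W$ with empty side and with $W^o,W^i\neq\emptyset$. By a \emph{function on $W$} we mean a smooth map $f:W\to[-1,1]$ with $f^{-1}(-1)=W^o$, $f^{-1}(1)=W^i$ and no critical points on $\partial W$.

\subsection{Cylindrical neighbourhoods} Let $p$ be an isolated critical point of $f$, normalized so that $f(p)=0$. Let $v$ be a \emph{gradient-like} field; that is, $v$ vanishes at the critical points and $vf<0$ elsewhere. For instance, $v$ may be the negative gradient for any Riemannian metric. Let $V$ be a compact neighbourhood of $p$ in $f^{-1}(0)$, free of other critical points, such that $V\setminus\{p\}$ is an $(n-1)$-dimensional submanifold with compact boundary $\partial V$. Let $N$ be the set of points of $f^{-1}[-\epsilon,\epsilon]$ whose orbit meets $V$ or converges to $p$ in positive or negative time. Here $\epsilon>0$ is so small that $N$ is compact and contains no other critical point. Then $N$ is a \emph{cylindrical neighbourhood} of $p$.

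We recall some standard properties \cite{SeTh,SaTr}. The point $p$ has arbitrarily small cylindrical neighbourhoods. Each of them is a manifold with corners whose exit set $N^o=N\cap f^{-1}(-\epsilon)$ is a compact manifold. Its side is swept out by $\partial V$, so $\partial N^o\cong\partial V$. The flow deformation retracts $N$ onto $V$, and so the homotopy type of $N$ does not depend on $\epsilon$.

We shall call $p$ \emph{strongly exotic} if no cylindrical neighbourhood of $p$, for any gradient-like field, is contractible. Such a point is exotic whatever metric is used.

\subsection{Some tools} We shall use the following three classical facts.

\begin{itemize}
\item[(T1)] Let $A$ be a compact $n$-dimensional submanifold in the interior of a connected $n$-manifold $P$, built from handles of index at most $k$, where $2k+2\leq n$. If the inclusion $A\subset P$ is null-homotopic then $A$ lies in the interior of a ball in $\inte P$. Indeed, by general position a homotopy of the spine of $A$ into a small ball can be replaced by an ambient isotopy.

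\item[(T2)] Let $E$ be a block of dimension at least $6$ with $\pi=\pi_1(E)$ free abelian. Suppose that $E^o$ and $E^i$ are connected, that their inclusions induce isomorphisms on $\pi_1$, and that $H_*(E,E^o;\mathbb{Z}\pi)=0$. Then the product structure of the side extends to a diffeomorphism $E\cong E^o\times[-1,1]$. This is the $s$-cobordism theorem \cite{Ker} together with $\mathrm{Wh}(\pi)=0$ \cite{BHS}.

\item[(T3)] Let $X$ be a finite connected complex and let $G$ be a perfect subgroup of $\pi_1(X)$ that is the normal closure of one element. By attaching one $2$-cell and one $3$-cell to $X$ one obtains a complex $Z$ with $\pi_1(Z)=\pi_1(X)/G$ and $H_*(Z,X;\mathcal{L})=0$ for every local system $\mathcal{L}$ on $Z$. This is Quillen's plus construction \cite[\S4.2]{Hat}.
\end{itemize}

\subsection{Thompson's group}\label{ssec:F} The group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely many breakpoints are dyadic. We need the following facts from \cite[\S\S3--4]{CFP}.
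\begin{itemize}
\item[(F1)] $F=\langle A,B\mid [AB^{-1},A^{-1}BA],\,[AB^{-1},A^{-2}BA^2]\rangle$. The element $AB^{-1}$ is supported in $[0,\frac34]$, while $A^{-1}BA$ and $A^{-2}BA^2$ are supported in $[\frac34,1]$.
\item[(F2)] The commutator subgroup $F'$ consists of the elements that are the identity near $0$ and $1$. It is a nonabelian simple group, and $F/F'\cong\mathbb{Z}^2$.
\item[(F3)] $F$ acts transitively on the dyadic points of $(0,1)$. The subgroup supported in an interval with dyadic endpoints is a copy of $F$, by a piecewise linear change of variable.
\end{itemize}

It is also well known that \emph{$F$ has no nontrivial finitely generated perfect subgroup}. To see this, let $H\neq 1$ be finitely generated and let $[0,a]$ be the largest initial interval that $H$ fixes pointwise. The logarithm of the right derivative at $a$ is a homomorphism $H\to\mathbb{Z}$. It is nontrivial, since otherwise the generators would all fix a larger interval.

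\section{The structure of a flow having a single rest point}\label{sec:structure}

Our first result is the counterpart of \cite[Theorem~3.1]{BSS} for cylindrical neighbourhoods.

\begin{theorem}\label{thm:susp}
Let $f$ be a function on a cobordism $W$ with a single critical point, and let $N$ be a cylindrical neighbourhood of it. Identify $N^o$ with a submanifold of $W^o$ by means of the flow. Then $W$ is homotopy equivalent, relative to $W^o$, to $W^o\cup_{N^o}N$. In particular, if $N$ is contractible and $N^o\neq\emptyset$ then $W/W^o$ has the homotopy type of the suspension of $N^o$.
\end{theorem}

\begin{proof}
The cobordism $W$ is obtained from $f^{-1}[-\epsilon,\epsilon]$ by adding collars, so we may work in this slab. Let $S$ be the closure of $f^{-1}(-\epsilon)\setminus N^o$. An orbit of the slab that is not contained in $N$ does not converge to the critical point in either direction, so it crosses the slab and ends in $S$. Thus the flow is parallelizable outside $N$, and the slab is the union of $N$ and $S\times[-\epsilon,\epsilon]$ along $\partial S\times[-\epsilon,\epsilon]$. Retracting this product onto $(S\times\{-\epsilon\})\cup(\partial S\times[-\epsilon,\epsilon])$ proves the first assertion. The second follows because $W/W^o\simeq N/N^o$.
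\end{proof}

\begin{corollary}\label{cor:obstruction}
In the situation of Theorem~\ref{thm:susp}, assume that $n\geq 4$, that $W^o$ is connected and that $H_*(W,W^o)=0$. If $N$ is contractible then:
\begin{enumerate}
\item[(i)] $\partial V$ is connected and its fundamental group is finitely generated and perfect.
\item[(ii)] The kernel of $\pi_1(W^o)\to\pi_1(W)$ is the normal closure of a finitely generated perfect subgroup.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $H_*(N,N^o)\cong H_*(W,W^o)=0$, so $N^o$ is a compact acyclic $(n-1)$-manifold. By Lefschetz duality $\partial V\cong\partial N^o$ is a homology $(n-2)$-sphere, which gives (i). The group $\pi_1(N^o)$ is also finitely generated and perfect. By van Kampen's theorem $\pi_1(W)$ is the quotient of $\pi_1(W^o)$ by the normal closure of its image, which gives (ii).
\end{proof}

The next result goes in the opposite direction and will supply all our critical points. We call a compact set \emph{cellular} if it is the intersection of a sequence of balls $B_j$ with $B_{j+1}\subset\inte B_j$.

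\begin{theorem}\label{thm:realize}
Let $K$ be a cellular set in the interior of a cobordism $W$. Let $v$ be a vector field on $W\setminus K$, adapted to $W$, all of whose orbits meet $\partial W$. Then there is a function $f$ on $W$ with exactly one critical point $p$, and $f(p)=0$.

Moreover, let $\Omega$ be the set of points of $W^o$ whose orbit meets $W^i$. There is a homeomorphism $f^{-1}(0)\setminus\{p\}\to\Omega$ that is homotopic in $W$ to the inclusion.
\end{theorem}

\begin{proof}
(1) By the disc theorem each $B_j\setminus\inte B_{j+1}$ is diffeomorphic to $\mathbb{S}^{n-1}\times[0,1]$. Hence $W\setminus K$ is diffeomorphic to the complement of a point $p$, by a map that is the identity outside the first ball. We may therefore assume that $K=\{p\}$. After multiplying $v$ by a positive function we may also assume that no orbit reaches $p$ in finite time.

(2) Let $\tau^i(x)$ be the time elapsed since the orbit of $x$ left $W^i$, and let $\tau^o(x)$ be the time it needs to reach $W^o$. We set these equal to $+\infty$ when the orbit misses the corresponding set. By hypothesis one of them is finite at each $x\neq p$. By transversality each is smooth on the open set where it is finite. The sets $\{\tau^i\leq T\}$ and $\{\tau^o\leq T\}$ are compact subsets of $W\setminus\{p\}$.

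For $T>0$ choose a smooth function $\theta_T$ with $\theta_T(0)=1$, with negative derivative on $[0,T)$ and equal to zero from $T$ onwards. Put
\[
g_T=\theta_T(\tau^i)-\theta_T(\tau^o).
\]
This function is smooth on $W$ and vanishes near $p$. It satisfies $vg_T\leq 0$, with strict inequality where $\min(\tau^i,\tau^o)<T$. If $\epsilon_j>0$ decreases fast enough then $g=\sum_{j\geq1}\epsilon_jg_j$ converges in the $C^\infty$ topology. Its sum is flat at $p$ and satisfies $vg<0$ on $W\setminus\{p\}$.

(3) It remains to correct the boundary values. Fix $T>0$ smaller than the time needed by any orbit to go from $W^i$ to $W^o$. Let $\kappa:W\to[0,1]$ be smooth, equal to $0$ near $\partial W$, and equal to $1$ outside the compact set $D=\{\min(\tau^i,\tau^o)\leq T/2\}$. Since $vg_T<0$ on $D$, for small $\delta>0$ the function $f=g_T+\delta\kappa g$ satisfies $vf<0$ on $W\setminus\{p\}$. It equals $1$ on $W^i$ and $-1$ on $W^o$, and it is flat at $p$.

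Notice that $f$ is positive on the orbits that miss $W^o$ and negative on those that miss $W^i$. On every other orbit it decreases from $1$ to $-1$. So $f$ is a function on $W$ whose only critical point is $p$, and sliding along the orbits gives the required homeomorphism.
\end{proof}

\section{Exotic critical points}\label{sec:exotic}

We begin with low dimensions. On surfaces the local structure of an isolated critical point is completely known (see \cite[\S6]{Pri}); the following argument also covers dimension three.

\begin{proposition}\label{prop:low}
If $n\leq 3$, every isolated critical point has arbitrarily small cylindrical neighbourhoods that are balls.
\end{proposition}

\begin{proof}
The case $n=1$ is clear. Let $N_0$ be a small cylindrical neighbourhood of $p$ contained in a chart. Let $D$ consist of $p$ and the points of $N_0$ that converge to $p$ in negative time. It is a cone with vertex $p$ over the compact set $A=D\cap N_0^o$. If $N\subset N_0$ is any cylindrical neighbourhood with the same $\epsilon$, the flow deforms $N$ into arbitrarily small neighbourhoods of $N^o\cup D$, keeping $N^o\cup D$ in itself. By continuity and strong excision of \v{C}ech cohomology,
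\[
H^*(N)\cong\check{H}^*(N^o\cup D)\qquad\text{and}\qquad H^*(N,N^o)\cong\check{H}^*(D,A).
\]
In particular $\check{H}^*(A)$ is finitely generated. By duality so is the $\mathbb{Z}_2$-homology of $(\inte N_0^o)\setminus A$. This manifold has dimension at most two, so it is the interior of a compact manifold. Adding to $A$ closed collars of the ends that converge to $A$, we obtain a compact manifold neighbourhood $R$ of $A$ with $R\setminus A\cong\partial R\times[0,1)$. Hence $\check{H}^*(R,A)=0$.

Let $N\subset N_0$ be the cylindrical neighbourhood with $N^o=R$. Then $H^*(N)\cong\check{H}^*(R\cup D)\cong\check{H}^*(D)$, so $N$ is acyclic. A compact acyclic $n$-dimensional submanifold of $\mathbb{R}^n$ is a ball for $n=2,3$, by the theorems of Schoenflies and Alexander.
\end{proof}

For the counterexamples we place Whitehead's continuum in the $3$-torus $\mathbb{T}^3=\mathbb{S}^1\times\mathbb{T}^2$. Let $T_0$ be the product of $\mathbb{S}^1$ and a disc in $\mathbb{T}^2$. Choose solid tori $T_{j+1}\subset\inte T_j$ as in \cite{Wh}, so that $T_{j+1}$ is null-homotopic in $T_j$ and $T_j\setminus\inte T_{j+1}$ is the exterior of the Whitehead link. Put $C=\bigcap_jT_j$ and $\Gamma=\pi_1(\mathbb{T}^3\setminus C)$.

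\begin{proposition}\label{prop:gamma}
The group $\Gamma$ has no nontrivial finitely generated perfect subgroup and is not a nontrivial free product. It maps onto $\pi_1(\mathbb{T}^3)$, and each $\pi_1(\partial T_j)$ injects into it.
\end{proposition}

\begin{proof}
Let $E_j=\mathbb{T}^3\setminus\inte T_j$ and $\Gamma_j=\pi_1(E_j)$. Both $E_0$ and the exterior of the Whitehead link are irreducible and have incompressible boundary. Hence the same is true of every $E_j$, and $\Gamma$ is the increasing union of the subgroups $\Gamma_j$. The last two assertions follow, since $\Gamma_0$ already maps onto $\pi_1(\mathbb{T}^3)$.

In the group of a compact, orientable, irreducible $3$-manifold with nonempty boundary, every nontrivial finitely generated subgroup maps onto $\mathbb{Z}$ \cite[Theorem~6.1]{How}. This gives the first assertion. If the boundary is also incompressible, the group is not a nontrivial free product \cite[Theorem~7.1]{Hem}. Suppose now that $\Gamma=G_1*G_2$. Since $\Gamma_j$ is freely indecomposable and not cyclic, Kurosh's theorem places it in a conjugate of one of the factors. Distinct conjugates of factors intersect trivially, so this conjugate does not depend on $j$ and equals $\Gamma$. Thus the other factor is trivial.
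\end{proof}

\begin{theorem}\label{thm:exotic}
For every $n\geq 4$ there is a smooth function on a closed $n$-manifold that has a strongly exotic critical point.
\end{theorem}

\begin{proof}
(1) We first construct a closed, connected, null-bordant $(n-1)$-manifold $Y$ and a compact set $A\subset Y$ with the following properties.
\begin{enumerate}
\item[(a)] $A\times\{0\}$ is cellular in $Y\times(-1,1)$.
\item[(b)] $Y\setminus A$ is connected, its fundamental group is $\Gamma$, and it maps onto $\pi_1(Y)\cong\mathbb{Z}^3$.
\item[(c)] Every neighbourhood of $A$ contains a loop that misses $A$ and is essential in $Y\setminus A$.
\end{enumerate}

For $n=4$ take $Y=\mathbb{T}^3$ and $A=C$. Let $I_j=[-2^{-j-1},2^{-j-1}]$. By (T1) there is a ball between $T_{j+1}\times I_{j+1}$ and $T_j\times I_j$, which gives (a). Properties (b) and (c) follow from Proposition~\ref{prop:gamma}.

For $n=4+k$ with $k\geq 1$ we spin this example. Let $P$ be $\mathbb{T}^3$ minus the interior of a ball disjoint from $T_0$. Choose a smooth proper ray in $P\setminus C$ that starts at a point $x_0\in\partial P$ and crosses each $\partial T_j$ once, transversally. Let $C'$ be the union of $C$ and the ray. The ball and the ray have a closed neighbourhood in $\mathbb{T}^3\setminus C$ that is a half-space, and their complement in it is simply connected. Hence $\pi_1(P\setminus C')\cong\Gamma$. Define
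\[
Y=(P\times\mathbb{S}^k)\cup(\partial P\times\mathbb{D}^{k+1}),\qquad A=(C'\times\mathbb{S}^k)\cup(\{x_0\}\times\mathbb{D}^{k+1}).
\]
Then $Y$ bounds $P\times\mathbb{D}^{k+1}$. Since $\partial P\setminus\{x_0\}$ is contractible, van Kampen's theorem gives (b). Loops on the tori $\partial T_j$ give (c).

To check (a), let $U_j$ be the union of $T_j$ and a thin tube around the part of the ray that lies outside $T_j$. We choose these sets nested and with intersection $C'$. Consider the $4$-manifold $Q=P\times(-1,1)$. By a \emph{half-ball} in $Q$ we mean a copy of $\mathbb{D}^3\times[0,1]$ that meets $\partial Q$ in $\mathbb{D}^3\times\{0\}$. The set $U_{j+1}\times I_{j+1}$ is a half-ball with one $1$-handle attached, and it is null-homotopic in $U_j\times I_j$. In dimension four homotopic arcs are isotopic, so an ambient isotopy of $U_j\times I_j$ carries this set into a slightly larger half-ball. Hence there is a half-ball $H_j$ between $U_{j+1}\times I_{j+1}$ and $U_j\times I_j$. The sets
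\[
(H_j\times\mathbb{S}^k)\cup\big((H_j\cap\partial Q)\times\mathbb{D}^{k+1}\big)\cong\mathbb{D}^3\times\mathbb{D}^{k+1}
\]
are nested balls with intersection $A\times\{0\}$.

(2) Apply Theorem~\ref{thm:realize} to $W=Y\times[-1,1]$, $K=A\times\{0\}$ and $v=-\partial/\partial t$. We obtain a function $f$ with a single critical point $p$, and we may identify $f^{-1}(0)\setminus\{p\}$ with $Y\setminus A$.

Suppose that $p$ has a contractible cylindrical neighbourhood $N$, for some gradient-like field, and let $V=N\cap f^{-1}(0)$. By Corollary~\ref{cor:obstruction} the hypersurface $\partial V$ is connected and has a finitely generated perfect fundamental group. By Proposition~\ref{prop:gamma} the image of this group in $\Gamma$ is trivial. Now $\partial V$ divides $Y\setminus A$ into two connected pieces, namely $V\setminus\{p\}$ and a compact manifold. Van Kampen's theorem therefore gives
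\[
\Gamma=\Gamma_{\mathrm{in}}*\Gamma_{\mathrm{out}},
\]
where the factors are the images of the fundamental groups of these two pieces. The second piece is compact, so $V\setminus\{p\}$ contains all the points of $Y\setminus A$ close enough to $A$. Thus $\Gamma_{\mathrm{in}}\neq1$ by (c), and Proposition~\ref{prop:gamma} forces $\Gamma=\Gamma_{\mathrm{in}}$. But $\Gamma_{\mathrm{in}}$ maps trivially to $\pi_1(W)$, because $V$ lies in the contractible set $N$. This contradicts (b).

(3) Finally, cap off both ends of $W$ with compact manifolds and extend $f$ over them by Morse functions with values outside $(-1,1)$. After decreasing $\epsilon$, any cylindrical neighbourhood of $p$ lies in $W$, so $p$ remains strongly exotic.
\end{proof}

The cobordism in this proof is a product, so it also carries a function without critical points. To obtain an exotic point that cannot be removed we shall use part (ii) of Corollary~\ref{cor:obstruction}, which depends only on the cobordism.

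\section{A self-map of the presentation complex of $F$}\label{sec:thompson}

Let $X$ be the $2$-complex of the presentation (F1). By (F2) the group $F'$ is perfect and is the normal closure of any of its nontrivial elements. Let $Z\supset X$ be the corresponding plus construction (T3), so that $\pi_1(Z)\cong\mathbb{Z}^2$. We are going to map $X$ into itself so that it remains essential in $X$ but becomes inessential in $Z$.

\begin{proposition}\label{prop:phi}
There is an injective homomorphism $\varphi:F\to F$ with image in $F'$ that induces the zero map on $H_2(F)$.
\end{proposition}

\begin{proof}
Two commuting elements $a,b\in F$ determine a map from the torus to the classifying space of $F$, and so a class $a\wedge b\in H_2(F)$. This class is antisymmetric and is invariant under simultaneous conjugation. For fixed $b$, the map $a\mapsto a\wedge b$ is a homomorphism on the centralizer of $b$.

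(1) Let $d\in(0,1)$ be dyadic. Let $l$ be supported in $[0,d]$ and trivial near $0$, and let $r$ be supported in $[d,1]$ and trivial near $1$. Put $\lambda(l)=\log_2l'(d^-)$ and $\rho(r)=\log_2r'(d^+)$. If $\lambda(l)=0$ then, by (F2) and (F3), $l$ is a product of commutators of elements supported in $[0,d]$. These commute with $r$, so $l\wedge r=0$. The same happens if $\rho(r)=0$. By bilinearity there is a class $u\in H_2(F)$ such that
\begin{equation}\label{eq:wedge}
l\wedge r=\lambda(l)\rho(r)\,u
\end{equation}
for all such $l$ and $r$. Conjugation preserves one-sided derivatives at fixed points, so by (F3) the class $u$ does not depend on $d$. (It is the class detected by the discrete Godbillon--Vey cocycle of \cite{GS}, although we shall not use this.)

(2) Let $\alpha_1(t)=(1+t)/4$ and $\alpha_2(t)=(3-t)/4$. For $x\in F$ let $x_1$ and $x_2$ be the conjugates of $x$ by $\alpha_1$ and $\alpha_2$, extended by the identity. They are elements of $F$ supported in $[\frac14,\frac12]$ and $[\frac12,\frac34]$ respectively. Then $\varphi(x)=x_1x_2$ is an injective homomorphism with image in $F'$.

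The map $H_2(X)\to H_2(F)$ is onto. Hence by (F1) the group $H_2(F)$ is generated by two classes $l\wedge r$, with $l$ supported in $[0,\frac34]$ and $r$ in $[\frac34,1]$. For such a pair put $a=\log_2l'(\frac34^-)$ and $b=\log_2r'(\frac34^+)$. Since $\alpha_2$ reverses orientation, the elements $l_1,r_1,r_2,l_2$ are supported, in this order, in
\[
[\tfrac14,\tfrac7{16}],\qquad[\tfrac7{16},\tfrac12],\qquad[\tfrac12,\tfrac9{16}],\qquad[\tfrac9{16},\tfrac34].
\]
Formula \eqref{eq:wedge} at $d=\frac7{16}$ gives $l_1\wedge r_1=ab\,u$ and $l_1\wedge r_2=0$. At $d=\frac9{16}$ it gives $r_2\wedge l_2=ab\,u$ and $r_1\wedge l_2=0$. Therefore
\[
\varphi(l)\wedge\varphi(r)=l_1\wedge r_1+l_1\wedge r_2+l_2\wedge r_1+l_2\wedge r_2=ab\,u-ab\,u=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:psi}
There is a map $\psi:X\to X$ such that $\psi_*(F')$ normally generates $F'$ and the composition $X\xrightarrow{\psi}X\subset Z$ is null-homotopic.
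\end{corollary}

\begin{proof}
Realize $\varphi$ by a map $\Phi:X\to X$. The two $2$-cells of $X$ are cycles and form a basis of $H_2(X)$. Their images under $\Phi_*$ vanish in $H_2(F)$, so by Hopf's theorem they are spherical classes. After altering $\Phi$ on each $2$-cell by an element of $\pi_2(X)$ we may assume that $\Phi_*=0$ on $H_2(X)$.

Set $\psi=\Phi\circ\Phi$. Then $\psi_*(F')$ is a nontrivial subgroup of the simple group $F'$, which gives the first property. Since $\varphi(F)\subset F'$, the map $\Phi:X\to Z$ lifts to a map $\widetilde\Phi$ into the universal cover $\widetilde Z$. The lift $\widetilde\Phi\circ\Phi$ of $\psi$ is zero on $H_2(X)$. As $X$ is a $2$-complex and $\widetilde Z$ is simply connected, the only obstruction to a null-homotopy of this lift lies in $H^2(X;\pi_2(\widetilde Z))$. This group equals $\operatorname{Hom}(H_2(X),H_2(\widetilde Z))$ because $H_1(X)$ is free, and the obstruction is the induced homomorphism. Hence it vanishes.
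\end{proof}

\section{Non-removable exotic critical points}\label{sec:nonremovable}

We shall confine the invariant set of a flow to smaller and smaller blocks, making the flow parallel in the region between each block and the next. The following definition collects what is needed to repeat the process indefinitely.

\begin{definition}
A block $N$ with fundamental group $\pi$ is \emph{admissible} if $N^o$ and $N^i$ are connected and the following hold.
\begin{enumerate}
\item[(a)] $\pi$ is free abelian and $\pi_1(N^i)\to\pi$ is an isomorphism.
\item[(b)] $\pi_1(N^o)\to\pi$ is onto and $H_*(N,N^o;\mathbb{Z}\pi)=0$.
\item[(c)] There is a map $g:X\to N^o$, null-homotopic in $N$, such that $g_*(F')$ normally generates the kernel of $\pi_1(N^o)\to\pi$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:step}
Let $N$ be an admissible block of dimension $n\geq 8$ and let $v$ be a vector field adapted to it. Then $N$ is obtained from a collar of $N^o$ by attaching one $2$-handle and one $3$-handle. Moreover, there exist a ball $B\subset\inte N$, an admissible block $\hat N\subset\inte B$, and a vector field $\hat v$ on $N$ that agrees with $v$ near $\partial N$ and is adapted to $\hat N$, with the following properties.
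\begin{enumerate}
\item[(i)] An orbit that leaves $\hat N$ in positive time reaches $N^o$, and one that leaves it in negative time reaches $N^i$, without meeting $\hat N$ again.
\item[(ii)] Every point of $N\setminus\hat N$ reaches $N^o$ in positive time or $N^i$ in negative time without meeting $\hat N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $R=N^o$. The inclusion of $X$ in its cone extends to $Z$, because the cone is contractible. Composing this extension with a null-homotopy of $g$ we obtain a null-homotopic map $\bar g:Z\to N$ that extends $g$.

We claim that the induced map $R\cup_gZ\to N$ is a homotopy equivalence. By van Kampen's theorem, (b) and (c), it is an isomorphism on fundamental groups. With coefficients in $\mathbb{Z}\pi$, both $H_*(R\cup_gZ,R)\cong H_*(Z,X)$ and $H_*(N,R)$ vanish. So the map is also an isomorphism on the homology of the universal covers, and the claim follows from Whitehead's theorem.

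(2) We realize this map by handles. By general position we may assume that $g$ embeds $X$ in the interior of $R$. Let $\hat R$ be a smooth regular neighbourhood of its image, and let $R\times[0,1]$ be a collar of $R=R\times\{0\}$ given by $v$. The $2$-cell of $Z\setminus X$, mapped by $\bar g$, can be deformed to an embedded disc that meets the collar exactly in its boundary, a circle in $(\inte\hat R)\times\{1\}$. Thicken it to a handle $h^2$.

Seen from above, $h^2$ is a handle of index $n-2>3$. Hence the attaching map of the $3$-cell can be deformed, within $(\hat R\times[0,1])\cup h^2$, into the upper boundary of this set. For the same reason the cell itself can then be pushed off the interior of $(R\times[0,1])\cup h^2$. Since $n>6$ we may take it to be embedded, and we thicken it to a handle $h^3$. Put
\[
N_1=(R\times[0,1])\cup h^2\cup h^3,\qquad N_2=(\hat R\times[0,1])\cup h^2\cup h^3.
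\]
By construction $(N_2,\hat R)\simeq(Z,X)$, and the inclusion $N_2\subset N$ corresponds to $\bar g$. By (1) the inclusion $N_1\subset N$ is a homotopy equivalence.

(3) Let $E$ be the closure of $N\setminus N_1$. It is a block with $E^i=N^i$, and $E^o$ is the upper boundary of $N_1$. Up to collars, $N_1$ is obtained from $E^o$, and $N$ from $E$, by attaching handles of indices $n-3$ and $n-2$. Together with (a), this shows that $E^o$, $E^i$ and $E$ all have fundamental group $\pi$. By excision
\[
H_*(E,E^o;\mathbb{Z}\pi)\cong H_*(N,N_1;\mathbb{Z}\pi)=0.
\]
Thus $E$ is a product by (T2), which proves the first assertion. By uniqueness of collars we may assume that the product structure is the one given by $v$ near $N^i$ and near the side.

(4) Let $\hat v$ be a gradient-like field associated with this handle decomposition and equal to $v$ near $\partial N$. It has two rest points, whose unstable manifolds meet $R$ in the interior of $\hat R$. Every orbit that ends in $R\setminus\inte\hat R$ crosses $N$. Let $\hat N$ be obtained from $N$ by deleting the orbits that end in $R\setminus\hat R$, together with short open collars of $N^o$ and $N^i$ given by the flow. Then $\hat N$ is a block in the interior of $N$, the field $\hat v$ is adapted to it, and (i) and (ii) hold.

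The block $\hat N$ is a copy of $N_2$. Hence it is built from handles of index at most $3$ and it is null-homotopic in $N$. By (T1) it lies in the interior of a ball $B\subset\inte N$.

Finally, $\hat N$ is admissible. Its fundamental group is $\mathbb{Z}^2$, and it is obtained from a collar of $\hat N^i$ by attaching handles of indices $n-3$ and $n-2$, so (a) holds. Since $(\hat N,\hat N^o)\simeq(Z,X)$, condition (b) follows from (T3), and condition (c) is satisfied by the map $\psi$ of Corollary~\ref{cor:psi}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $n\geq 8$ there is an $n$-dimensional cobordism $W\subset\mathbb{R}^n$, not a product, such that:
\begin{enumerate}
\item[(i)] There is a function on $W$ with exactly one critical point.
\item[(ii)] If a function on $W$ has exactly one critical point, then this point is strongly exotic.
\end{enumerate}
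\end{theorem}

\begin{proof}
Replace $(Z,X)$ by a homotopy equivalent polyhedral pair of the same dimensions and embed it in $\mathbb{R}^n$. Take smooth regular neighbourhoods $Q$ of $X$ and $Q^+$ of $Z$ with $Q\subset\inte Q^+$. Set
\[
W=Q^+\setminus\inte Q,\qquad W^o=\partial Q,\qquad W^i=\partial Q^+.
\]
By general position the pairs $(Q,W^o)$, $(Q^+,W)$ and $(Q^+,W^i)$ are $(n-4)$-connected. Hence $\pi_1(W^o)\to\pi_1(W)$ is the abelianization $F\to\mathbb{Z}^2$, and $\pi_1(W^i)\to\pi_1(W)$ is an isomorphism. In particular $W$ is not a product. By excision and (T3), the homology of $(W,W^o)$ vanishes with coefficients in $\mathbb{Z}$ and in $\mathbb{Z}[\mathbb{Z}^2]$.

The kernel of $\pi_1(W^o)\to\pi_1(W)$ is $F'$. It is nontrivial and, as we saw in Subsection~\ref{ssec:F}, it has no nontrivial finitely generated perfect subgroup. Thus (ii) follows from Corollary~\ref{cor:obstruction}.

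To prove (i), deform the map $\psi:X\to X\subset Q$ to a map $g:X\to W^o$. It is null-homotopic in $Q^+\simeq Z$, and therefore in $W$ because $(Q^+,W)$ is $3$-connected. So $W$ is an admissible block. Starting with $N_0=W$ and any adapted field $v_0$, apply Proposition~\ref{prop:step} repeatedly. We obtain admissible blocks $N_j$ and balls $B_j$ with
\[
N_{j+1}\subset\inte B_{j+1}\subset B_{j+1}\subset\inte N_j,
\]
and vector fields $v_j$ on $W$ such that $v_{j+1}=v_j$ outside $N_j$ and near $\partial N_j$. The set $K=\bigcap_jN_j=\bigcap_jB_j$ is cellular. The sequence $v_j$ is eventually constant near each point of $W\setminus K$, so it defines a vector field $v$ on $W\setminus K$ adapted to $W$.

Every $x\notin K$ belongs to some $N_j\setminus N_{j+1}$. By property (ii) of Proposition~\ref{prop:step}, its orbit reaches $N_j^o$ in positive time or $N_j^i$ in negative time. In the first case property (i) carries it successively to $N_{j-1}^o,\ldots,N_0^o=W^o$. In the second case it carries it to $W^i$. Thus every orbit of $v$ meets $\partial W$, and Theorem~\ref{thm:realize} provides the desired function.
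\end{proof}

\begin{corollary}\label{cor:analytic}
On the cobordism $W$ of Theorem~\ref{thm:main} the least number of critical points of a function is one, whereas the least number for functions without exotic critical points is two. Every function on $W$ that is real analytic, in some chart, around each of its critical points has at least two of them.
\end{corollary}

\begin{proof}
Since $W$ is not a product, every function on it has a critical point. By Proposition~\ref{prop:step} it carries a Morse function with two critical points, and these are not exotic. The first assertion now follows from Theorem~\ref{thm:main}.

Suppose that $f$ is analytic around an isolated critical point $p$, with $f(p)=0$. The intersection $V$ of $f^{-1}(0)$ with a small round ball centred at $p$ is a cone with vertex $p$ over a closed submanifold of the boundary sphere \cite{Mil,BV}. A cylindrical neighbourhood over $V$ deformation retracts onto $V$, so it is contractible. Hence $p$ is not strongly exotic, and it cannot be the only critical point of $f$.
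\end{proof}

\begin{remark}
The function of Theorem~\ref{thm:main} extends to a function on $\mathbb{S}^n$ whose other critical points are nondegenerate. Its exotic point can be neither cancelled nor exchanged for a single non-exotic point by a modification between the two levels that bound $W$. So the restriction to non-exotic functions in the theorem of Sadykov and Trunov cannot be lifted by treating the critical points one at a time. We do not know whether exotic points can lower the least number of critical points of a \emph{closed} manifold, nor whether Theorem~\ref{thm:main} holds for $4\leq n\leq 7$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSS} H. Barge, J.J. S\'anchez-Gabites and J.M.R. Sanjurjo, \emph{Topology and dynamics of a flow that has a non-saddle set or a $W$-set}, arXiv:2411.03778.

\bibitem{BHS} H. Bass, A. Heller and R.G. Swan, \emph{The Whitehead group of a polynomial extension}, Publ. Math. IH\'ES \textbf{22} (1964), 61--79.

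\bibitem{BV} D. Burghelea and A. Verona, \emph{Local homological properties of analytic sets}, Manuscripta Math. \textbf{7} (1972), 55--66.

\bibitem{CFP} J.W. Cannon, W.J. Floyd and W.R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem{Cor} O. Cornea, \emph{Cone-decompositions and degenerate critical points}, Proc. London Math. Soc. \textbf{77} (1998), 437--461.

\bibitem{DT} R.J. Daverman and F.C. Tinsley, \emph{A controlled plus construction for crumpled laminations}, Trans. Amer. Math. Soc. \textbf{342} (1994), 807--826.

\bibitem{GS} \'E. Ghys and V. Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. \textbf{62} (1987), 185--239.

\bibitem{GT} C.R. Guilbault and F.C. Tinsley, \emph{Spherical alterations of handles: embedding the manifold plus construction}, Algebr. Geom. Topol. \textbf{13} (2013), 35--60.

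\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Hem} J. Hempel, \emph{$3$-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{How} J. Howie, \emph{On locally indicable groups}, Math. Z. \textbf{180} (1982), 445--461.

\bibitem{Ker} M. Kervaire, \emph{Le th\'eor\`eme de Barden--Mazur--Stallings}, Comment. Math. Helv. \textbf{40} (1965), 31--42.

\bibitem{King} H.C. King, \emph{Topological type of isolated critical points}, Ann. of Math. \textbf{107} (1978), 385--397.

\bibitem{McM} D.R. McMillan, Jr., \emph{A criterion for cellularity in a manifold}, Ann. of Math. \textbf{79} (1964), 327--337.

\bibitem{Mil} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{Pri} A. Prishlyak, \emph{Algorithms and topological invariants for dynamic systems. IV. Topological equivalence of functions and Hamiltonian dynamical systems}, arXiv:2611.30510.

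\bibitem{SaTr} R. Sadykov and S. Trunov, \emph{The minimal number of critical points of a smooth function on a closed manifold and the ball category}, arXiv preprint.

\bibitem{SeTh} H. Seifert and W. Threlfall, \emph{Variationsrechnung im Grossen}, Teubner, Leipzig, 1938.

\bibitem{Ta67} F. Takens, \emph{Isolated critical points of $C^\infty$ and $C^\omega$ functions}, Indag. Math. \textbf{29} (1967), 238--243.

\bibitem{Ta68} F. Takens, \emph{The minimal number of critical points of a function on a compact manifold and the Lusternik--Schnirelman category}, Invent. Math. \textbf{6} (1968), 197--244.

\bibitem{Wh} J.H.C. Whitehead, \emph{A certain open manifold whose group is unity}, Quart. J. Math. \textbf{6} (1935), 268--279.

\bibitem{WY} F.W. Wilson, Jr. and J.A. Yorke, \emph{Lyapunov functions and isolating blocks}, J. Differential Equations \textbf{13} (1973), 106--123.

\end{thebibliography}

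\end{document}
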